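\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\len}{\mathcal{H}^1}
\newcommand{\area}{\mathcal{L}^2}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\osc}{\operatorname*{osc}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}\par\smallskip}

\title{Scherk--type graphs by the direct method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(M,g)$ be a complete Riemannian surface. M. Eichmair and J. Metzger have shown that a polygonal domain in $(M,g)$ carries a Scherk--type constant mean curvature graph if and only if it satisfies the Jenkins--Serrin--Spruck flux conditions.

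We give a short proof of their theorem. The flux conditions yield a lower bound for the energy of a level set, and this bound forces a minimizing sequence for the capillary energy to subconverge to the desired graph. The proof requires no regularized equation, no Perron process, no curvature estimates, and no analysis of divergent sequences of graphs.
\end{abstract}

\maketitle

\section{Introduction and Notation}

In this paper we give a simpler proof of the Jenkins--Serrin--Spruck theorem for general Riemannian surfaces, which is due to M. Eichmair and J. Metzger \cite[Theorem 6.1 of the arXiv version]{EM}. We prove both implications, for minimal and for constant mean curvature graphs, and for all the domains considered there. The results of \cite{EM} on the Jang equation are neither used nor discussed.

In Section \ref{sec:jss} we review earlier work, state the theorem, and prove it. The idea is as follows. A Scherk--type graph should minimize the capillary energy with contact angles $0$ and $\pi$. The energy of a function is at least the integral of a set functional $J$ over its superlevel sets. The flux conditions say that $J$ vanishes on the empty set and on the whole domain, and that it is positive on all other inscribed polygons. It follows that $J$ is bounded away from zero on sets that have a definite length of boundary in a given disc. A solution with large oscillation on a disc has many such superlevel sets. Thus bounded energy implies bounded oscillation, which is the only a priori estimate that we have to prove.

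In Appendix \ref{sec:classical} we state the three classical local results on which we rely: solvability of the Dirichlet problem on small discs, the interior gradient estimate, and the regularity of almost minimizing curves. In Appendix \ref{sec:boundary} we show by elementary means that a solution tends to infinity along a boundary arc of the appropriate curvature exactly when its flux across the arc is maximal. This fact serves for both implications of the theorem.

\medskip

We now fix our notation. Throughout, $(M,g)$ is a smooth, connected, complete Riemannian surface without boundary. It need not be orientable. We write $\la\cdot,\cdot\ra$ for $g$, $D$ for the gradient, and $\len$ and $\area$ for length and area, and we omit these measures from integrals. The geodesic curvature of a curve with respect to a unit normal is the tangential divergence of that normal. We put
\[
W(\xi)=\sqrt{1+|\xi|^2}\qquad\text{and}\qquad Tu=\frac{Du}{W(Du)}.
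\]
Note that $|Tu|<1$ and that
\begin{equation}\label{eqn:elementary}
\la Tu,Du\ra\ge|Du|-1 .
\end{equation}
Since $W$ is strictly convex, $\la Tw-Tu,Dw-Du\ra>0$ wherever $Dw\ne Du$.

The perimeter measure of a set $F$ is denoted by $\Per(F;\cdot)$. We use the basic properties of perimeter freely: compactness, lower semicontinuity, traces on smooth curves, the divergence theorem, the coarea formula, and the inequality $\Per(F\cup G)+\Per(F\cap G)\le\Per(F)+\Per(G)$. See \cite{Giusti:1984,Maggi}.

\section{The Jenkins--Serrin--Spruck theorem}\label{sec:jss}

\subsection{Introduction}

H. Jenkins and J. Serrin \cite{JS:1966} discovered that the existence of a minimal graph with infinite boundary values over a plane domain is decided by inequalities for inscribed polygons. J. Spruck \cite{Spruck:1972} treated constant mean curvature graphs, under additional hypotheses that include the existence of a sub solution. Minimal graphs over curved surfaces were studied by B. Nelli and H. Rosenberg \cite{NR} and by A. Pinheiro \cite{Pinheiro}, and constant mean curvature graphs by L. Hauswirth, H. Rosenberg, and J. Spruck \cite{HRS} and by A. Folha and H. Rosenberg \cite{FR}. More recently, A. Del Prete, J. Manzano, and B. Nelli \cite{DMN} have solved the minimal case in Killing submersions by developing L. Mazet's theory of divergence lines. We refer to \cite{GHLM} for a survey.

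To our knowledge, the only proof of Theorem \ref{thm:main} below in its full generality is that of \cite{EM}. It extends the equation to a larger domain using barriers, solves a regularized equation there by Perron's method, and passes the graphs to a geometric limit using the regularity theory for almost minimizing surfaces in $M\times\R$. The possible limits are then examined case by case. In the hardest case the approximations diverge to $-\infty$ everywhere, and further limits of translated graphs have to be taken. Necessity of the flux conditions is derived from curvature estimates for stable surfaces. None of these steps occurs below.

The work closest in spirit to ours is the variational treatment of the Euclidean problem by U. Massari \cite{Massari} and E. Giusti \cite{Giusti:1980}, \cite[Chapter 16]{Giusti:1984}. There, solvability is tied to inequalities for sets of finite perimeter, and one works with M. Miranda's generalized solutions, which may be infinite on sets of positive measure. The functional $J$ comes from this theory and from capillarity. In particular, the reduction to sets bounded by arcs of constant curvature is the idea behind R. Finn's subsidiary variational problem \cite[Chapter 6]{Finn}. Giusti \cite{Giusti:1978} studied the relation between maximal flux and boundary behavior on extremal domains. We also borrow two old devices from the theory of Dirichlet's principle, cf.\ \cite{Courant}: improving a minimizing sequence by solving on a disc, and H. Lebesgue's use of the maximum principle on concentric circles. Our contribution is to combine these with Lemma \ref{lem:gap} so that the approximations never diverge, and to give an elementary treatment of the boundary values.

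\subsection{Statement and proof}

Fix $H_0\in[0,\infty)$. Let $\Omega\subsetneq M$ be bounded, open, and connected, with piecewise smooth boundary $\partial\Omega=\partial\bar\Omega$. Suppose that $\partial\Omega$ is made up of finitely many embedded arcs and embedded closed curves, the \emph{sides}, which meet only at endpoints of arcs, the \emph{corners}. Each side carries a sign $\sigma=\pm1$ and has constant outward geodesic curvature $\sigma H_0$. We write $\partial_\pm\Omega$ for the union of the sides with sign $\pm1$, with the corners removed.

As in \cite{EM}, a non-empty open set $P\subset\Omega$ with $\partial P=\partial\bar P$ is called a \emph{generalized polygon} if $\partial P$ is a finite union of arcs and closed curves of constant geodesic curvature $\pm H_0$ with the following properties.
\begin{enumerate}[(i)]
\item The endpoints of each arc are corners of $\Omega$. They may coincide.
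\item Apart from these endpoints, the curves are embedded and pairwise disjoint, and each of them either is a side of $\Omega$ or lies in $\Omega$.
\end{enumerate}
In particular, $\Omega$ itself is a generalized polygon.

\begin{theorem}[Eichmair--Metzger \cite{EM}]\label{thm:main}
There is a smooth solution $u:\Omega\to\R$ of
\begin{equation}\label{eqn:cmc}
\dv Tu=H_0
\end{equation}
such that $u(x)\to\pm\infty$ as $x\in\Omega$ approaches any point of $\partial_\pm\Omega$ if and only if
\begin{equation}\label{eqn:total}
\len(\partial_+\Omega)=H_0\area(\Omega)+\len(\partial_-\Omega)
\end{equation}
and every generalized polygon $P\subsetneq\Omega$ satisfies
\begin{align}
2\len(\partial_+\Omega\cap\partial P)&<\len(\partial P)+H_0\area(P),\label{eqn:fluxA}\\
2\len(\partial_-\Omega\cap\partial P)&<\len(\partial P)-H_0\area(P).\label{eqn:fluxB}
\end{align}
\end{theorem}

\begin{remark}
It is assumed in \cite{EM} that two arcs of the same sign never share an endpoint. We do not need this hypothesis.
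\end{remark}

Let $u$ be a solution of \eqref{eqn:cmc}. We apply Proposition \ref{prop:boundary} to $u$ near $\partial_+\Omega$ and to $-u$ near $\partial_-\Omega$. With a partition of unity, this shows that $u$ has the required infinite boundary values if and only if
\begin{equation}\label{eqn:neumann}
\int_\Omega\big(\la Tu,D\phi\ra+H_0\phi\big)=\int_{\partial\Omega}\sigma\phi
\end{equation}
for every $\phi\in C^\infty(M)$ that vanishes near the corners.

Necessity follows quickly. Assume \eqref{eqn:neumann} and let $P$ be a generalized polygon with outward unit normal $\nu$. Near each point of $\partial_\pm\Omega$, the set $P$ either is empty or agrees with $\Omega$. We use \eqref{eqn:neumann} near such points and the divergence theorem near points of $\Omega$. For $\phi$ as above, we obtain
\[
\int_P\big(\la Tu,D\phi\ra+H_0\phi\big)=\int_{\partial P\cap\partial\Omega}\sigma\phi+\int_{\partial P\cap\Omega}\phi\,\la Tu,\nu\ra .
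\]
Since there are only finitely many corners, we can let $\phi\nearrow1$ away from them while $\int_\Omega|D\phi|\to0$. Hence
\[
H_0\area(P)-\len(\partial_+\Omega\cap\partial P)+\len(\partial_-\Omega\cap\partial P)=\int_{\partial P\cap\Omega}\la Tu,\nu\ra .
\]
For $P=\Omega$ this is \eqref{eqn:total}. If $P\ne\Omega$, then $\partial P\cap\Omega$ is non-empty because $\Omega$ is connected. The right side then lies strictly between $-\len(\partial P\cap\Omega)$ and $\len(\partial P\cap\Omega)$. These two bounds are \eqref{eqn:fluxA} and \eqref{eqn:fluxB}.

From now on we assume \eqref{eqn:total} and \eqref{eqn:fluxA}. We will construct a smooth solution of \eqref{eqn:cmc} that satisfies \eqref{eqn:neumann}.

\step{Step 1: The energy of a function and of a set}

We define
\[
\ell(v)=\int_{\partial\Omega}\sigma v-H_0\int_\Omega v
\qquad\text{and}\qquad
\A(v)=\int_\Omega W(Dv)-\ell(v),
\]
the first for bounded Borel functions on $\bar\Omega$ and the second for locally Lipschitz functions on $M$. Condition \eqref{eqn:total} says that $\ell(1)=0$. Thus adding a constant to $v$ does not change $\A(v)$.

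To make the energy of sets lower semicontinuous, we use the standard device of extending them across $\partial\Omega$. Let
\[
G_\pm=\{x\in M\setminus\Omega:\dist(x,\partial_\pm\Omega)<\dist(x,\partial\Omega\setminus\partial_\pm\Omega)\},
\]
where the distance to the empty set is infinite. These two sets are disjoint and relatively open in $M\setminus\Omega$, and $G_\pm\cap\partial\Omega=\partial_\pm\Omega$. Hence $U=\Omega\cup G_+\cup G_-$ is open and contains all of $\bar\Omega$ except for the corners. Given a Borel set $E\subset\Omega$, we put $\hat E=E\cup G_+$ and
\[
J(E)=\Per(\hat E;U)+H_0\area(E)-\len(\partial_+\Omega).
\]
This functional is bounded below and lower semicontinuous in $L^1(\Omega)$. A sequence on which it is bounded has bounded perimeter in $\Omega$. As $\area(\Omega)<\infty$, such a sequence subconverges in $L^1(\Omega)$.

Suppose that $\Per(E;\Omega)<\infty$, and let $e$ be the trace of the indicator function $1_E$ on $\partial_\pm\Omega$. Then $\partial_+\Omega$ and $\partial_-\Omega$ contribute $\int_{\partial_+\Omega}(1-e)$ and $\int_{\partial_-\Omega}e$ to the perimeter of $\hat E$. Therefore
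\begin{equation}\label{eqn:J}
J(E)=\Per(E;\Omega)+H_0\area(E)-\int_{\partial\Omega}\sigma e .
\end{equation}
For a generalized polygon $P$, the right side equals $\len(\partial P)+H_0\area(P)-2\len(\partial_+\Omega\cap\partial P)$. Our assumptions thus become
\begin{equation}\label{eqn:hypothesis}
J(\emptyset)=J(\Omega)=0\quad\text{and}\quad J(P)>0\ \text{ for all generalized polygons }P\subsetneq\Omega .
\end{equation}

Now let $v$ be locally Lipschitz and let $E_t=\{x\in\Omega:v(x)>t\}$. For almost every $t$, formula \eqref{eqn:J} reads $J(E_t)=\Per(E_t;\Omega)-\ell(1_{\{v>t\}})$. We integrate in $t$. Using the coarea formula and $\ell(1)=0$, we find that
\begin{equation}\label{eqn:coarea}
\int_{-\infty}^\infty J(E_t)\,dt=\int_\Omega|Dv|-\ell(v)\le\A(v).
\end{equation}

\step{Step 2: The minimizers of $J$}

\begin{lemma}\label{lem:polygon}
Up to a null set, every minimizer $E$ of $J$ is empty or a generalized polygon.
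\end{lemma}

\begin{proof}
We first verify that $\hat E$ satisfies the hypothesis of Theorem \ref{thm:regularity} in $U$. Near points of $\Omega$ this is immediate from minimality, and outside $\bar\Omega$ it is trivial. Let $B$ be a small disc near a point of $\partial_+\Omega$, so that $B\subset\Omega\cup G_+$, and let $F\triangle\hat E\Subset B$. The set $F\cup G_+$ is an admissible competitor for $\hat E$, so
\begin{align*}
\Per(\hat E;B)&\le\Per(F\cup G_+;B)+H_0\area(B)\\
&\le\Per(F;B)+\big[\Per(G_+;B)-\Per(F\cap G_+;B)\big]+H_0\area(B).
\end{align*}
Extend the outward normal of $G_+$ to a smooth unit vector field $Y$ near the point. Since $G_+\setminus F\Subset B$, the divergence theorem shows that the bracket is at most $\int_B|\dv Y|\le C\area(B)$. This gives the required inequality. Near $\partial_-\Omega$ we argue in the same way with $U\setminus\hat E$ and $G_-$ in place of $\hat E$ and $G_+$.

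We may therefore assume that $E$ is open and that $\Sigma=\partial\hat E\cap U$ is a properly embedded $C^1$ curve in $U$, with $\hat E$ on exactly one side. This curve has finite length and is contained in $\bar\Omega$. We orient it by the normal that points into $\hat E$. By the first variation formula, $\Sigma\cap\Omega$ is smooth and has geodesic curvature $H_0$.

Suppose that a component of $\Sigma$ meets both $\Omega$ and $\partial\Omega$. It then contains an arc that lies in $\Omega$ except for an endpoint $x\in\partial_\pm\Omega$. Since $\Sigma$ continues through $x$ without leaving $\bar\Omega$, it is tangent to $\partial\Omega$ there. Its normal at $x$ points out of $\Omega$ if $x\in\partial_+\Omega$, and into $\Omega$ if $x\in\partial_-\Omega$. In both cases, $\partial\Omega$ has geodesic curvature $H_0$ with respect to this normal. By uniqueness for ordinary differential equations, the arc runs along $\partial\Omega$ near $x$. This is a contradiction. Hence each component of $\Sigma$ either is a component of $\partial_\pm\Omega$ or lies in $\Omega$.

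A component that lies in $\Omega$ has finite length and is closed in $U$. It is therefore a closed curve or an arc whose endpoints are corners. The lengths of these components have a positive lower bound. Indeed, distinct corners are a definite distance apart, and a sufficiently short curve of curvature $H_0$ in the compact set $\bar\Omega$ cannot return to its initial point. So there are finitely many components.

It follows that $\partial E$ is the union of the closures of the following curves: the components of $\Sigma$ in $\Omega$, the components of $\partial_+\Omega$ that are not in $\Sigma$, and the components of $\partial_-\Omega$ that are in $\Sigma$. The set $E$ lies on exactly one side of each of them. Thus $E$ is empty or a generalized polygon.
\end{proof}

\step{Step 3: A lower bound for $J$}

\begin{lemma}\label{lem:gap}
We have $J\ge0$. For every compact set $K\subset\Omega$ and every $r>0$ there is $\delta>0$ such that $J(E)\ge\delta$ whenever $\Per(E;K)\ge r$.
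\end{lemma}

\begin{proof}
By compactness and lower semicontinuity, $J$ attains its infimum, which is at most $J(\emptyset)=0$. Lemma \ref{lem:polygon} and \eqref{eqn:hypothesis} show that the infimum is zero and that $\emptyset$ and $\Omega$ are the only minimizers.

Suppose that $J(E_k)\to0$ and $\Per(E_k;K)\ge r$. A subsequence converges to a minimizer $E$. Since $E$ is $\emptyset$ or $\Omega$, we have $\Per(E;K)=0$. Lower semicontinuity of perimeter on the open set $U\setminus K$ now gives the contradiction
\[
0=J(E)\le\liminf_{k\to\infty}\big(J(E_k)-\Per(E_k;K)\big)\le-r.\qedhere
\]
\end{proof}

\step{Step 4: Convergence of a minimizing sequence}

By \eqref{eqn:coarea} and Lemma \ref{lem:gap}, the infimum $m$ of $\A$ over locally Lipschitz functions is non-negative. By mollification, there are $v_k\in C^\infty(M)$ with $\A(v_k)\to m$.

Fix a point of $\Omega$ and write $B_\rho$ for the geodesic disc of radius $\rho$ about it. Choose $r>0$ so small that $B=B_{2r}\Subset\Omega$ and that Theorem \ref{thm:dirichlet} applies to $B$. Let $w_k$ be the Lipschitz function that agrees with $v_k$ outside $B$ and solves \eqref{eqn:cmc} in $B$. Integration by parts gives $H_0\int_B(v_k-w_k)=-\int_B\la Tw_k,Dv_k-Dw_k\ra$, so that
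\begin{equation}\label{eqn:convexity}
\A(v_k)-\A(w_k)=\int_B\big(W(Dv_k)-W(Dw_k)-\la Tw_k,Dv_k-Dw_k\ra\big).
\end{equation}
The integrand is non-negative because $W$ is convex. Hence $m\le\A(w_k)\le\A(v_k)$, and the integral tends to zero.

We claim that the oscillation of $w_k$ on $B_r$ is bounded. Let $z$ be the solution of \eqref{eqn:cmc} in $B$ with zero boundary values, and let $c=\osc_Bz$. The maximum principle for $w_k-z$ shows that
\[
\max_{\partial B_\rho}w_k\ge\sup_{B_r}w_k-c
\quad\text{and}\quad
\min_{\partial B_\rho}w_k\le\inf_{B_r}w_k+c
\qquad\text{for }r<\rho<2r.
\]
If $\inf_{B_r}w_k+c<t<\sup_{B_r}w_k-c$, then the level set $\{w_k=t\}$ meets every one of these circles. Its length in $B$ is therefore at least $r$. By Sard's theorem, $\Per(\{w_k>t\};\bar B)\ge r$ for almost every such $t$. Lemma \ref{lem:gap} with $K=\bar B$ and \eqref{eqn:coarea} now yield
\begin{equation}\label{eqn:oscillation}
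\delta\,\Big(\osc_{B_r}w_k-2c\Big)\le\A(w_k)\le\A(v_k).
\end{equation}
This proves the claim.

By Theorem \ref{thm:gradient}, after we subtract constants and pass to a subsequence, $w_k$ converges in $C^2(\bar B_{r/2})$ to a smooth solution $w$ of \eqref{eqn:cmc}. In particular, $|Dw_k|\le L$ on $B_{r/2}$ for some $L$. The function $W$ is convex, and it is uniformly convex on $\{|\xi|\le L+1\}$. On $B_{r/2}$, the integrand in \eqref{eqn:convexity} is thus at least a fixed positive multiple of
\[
\min\big\{|Dv_k-Dw_k|,\,|Dv_k-Dw_k|^2\big\}.
\]
It follows that $Dv_k\to Dw$ in $L^1(B_{r/2})$ along the subsequence.

We cover $\Omega$ by countably many such discs $B_{r/2}$ and pass to a diagonal subsequence. We normalize each $v_k$ to have mean zero on one fixed disc. Since $\Omega$ is connected, the Poincar\'e inequality shows that $v_k$ converges in $W^{1,1}_{loc}(\Omega)$ to a function $u$. On each disc of the cover, $u$ differs from the corresponding solution $w$ by a constant. Hence $u$ is a smooth solution of \eqref{eqn:cmc} in $\Omega$.

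\step{Step 5: The boundary values}

Let $\phi\in C^\infty(M)$ and $\tau\in\R$. The Hessian of $W$ is bounded above by the identity, so
\[
m\le\A(v_k+\tau\phi)\le\A(v_k)+\tau\Big(\int_\Omega\la Tv_k,D\phi\ra-\ell(\phi)\Big)+\frac{\tau^2}{2}\int_\Omega|D\phi|^2 .
\]
We have $Tv_k\to Tu$ in $L^1(\Omega)$, because $Dv_k\to Du$ in $L^1_{loc}(\Omega)$ and $|Tv_k|<1$. In the limit,
\[
0\le\tau\Big(\int_\Omega\la Tu,D\phi\ra-\ell(\phi)\Big)+\frac{\tau^2}{2}\int_\Omega|D\phi|^2
\]
for every $\tau\in\R$. The coefficient of $\tau$ must vanish. This is \eqref{eqn:neumann}, and Theorem \ref{thm:main} is proved. \qed

\appendix

\section{Classical local results}\label{sec:classical}

\begin{theorem}[{\cite[Theorem 1]{DHL}; cf.\ \cite[Theorem 1.4]{Spruck:2007}}]\label{thm:dirichlet}
Let $B$ be a geodesic disc of sufficiently small radius about a given point of $M$. For every $\varphi\in C^\infty(\partial B)$ there is a solution $w\in C^2(\bar B)\cap C^\infty(B)$ of \eqref{eqn:cmc} with $w=\varphi$ on $\partial B$.
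\end{theorem}

The hypotheses of \cite[Theorem 1]{DHL} are met as soon as the geodesic curvature of $\partial B$ is at least some $\kappa\ge H_0$ and the Gauss curvature on $\bar B$ is at least $-\kappa^2/2$. This is the case for small discs.

The next statement is the interior gradient estimate, combined with the usual interior estimates for uniformly elliptic equations \cite[Chapters 6 and 13]{GT}.

\begin{theorem}[{\cite[Theorem 1.1]{Spruck:2007}}]\label{thm:gradient}
A uniformly bounded sequence of smooth solutions of \eqref{eqn:cmc} on an open subset of $M$ has a subsequence that converges in $C^2_{loc}$ to a smooth solution.
\end{theorem}

We need the regularity theorem of E. De Giorgi and I. Tamanini only for curves.

\begin{theorem}[{\cite{Tamanini}}]\label{thm:regularity}
Let $U\subset M$ be open and let $F_0\subset U$ have locally finite perimeter in $U$. Suppose that each point of $U$ has a neighborhood in which, for some constant $\Lambda$,
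\[
\Per(F_0;B)\le\Per(F;B)+\Lambda r^2
\]
whenever $B$ is a disc of radius $r$ and $F\triangle F_0\Subset B$. Then, after modification by a null set, $F_0$ is open and $\partial F_0\cap U$ is a properly embedded $C^1$ curve, possibly empty or disconnected, with $F_0$ on exactly one side.
\end{theorem}

This is proved in \cite{Tamanini} for the Euclidean metric, and the general case reduces to that one. Indeed, removing a disc from $F_0$ shows that $\Per(F_0;B)=O(r)$. In isothermal coordinates the conformal factor varies by $O(r)$ on $B$. Hence the hypothesis also holds for the Euclidean perimeter, with a different $\Lambda$.

\section{Infinite boundary values and maximal flux}\label{sec:boundary}

Let $(s,d)$ be Fermi coordinates along a smooth curve in $M$, defined near the closure of $Q=\{|s|<a,\ 0<d<a\}$. Here $d$ is the distance from the curve. Let $\gamma=\{|s|<a,\ d=0\}$ and $N=-Dd$. Assume that $\gamma$ has constant geodesic curvature $h\in\R$ with respect to $N$. Then
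\[
|N|=1,\qquad\la N,Ds\ra=0,\qquad\dv N=h+O(d).
\]

\begin{proposition}\label{prop:boundary}
Let $u\in C^2(Q)$ satisfy $\dv Tu=h$. The following are equivalent.
\begin{enumerate}[(i)]
\item $u(x)\to\infty$ as $x\in Q$ approaches any point of $\gamma$.
\item $\int_Q(\la Tu,D\phi\ra+h\phi)=\int_\gamma\phi$ for every $\phi\in C^\infty_c(Q\cup\gamma)$.
\end{enumerate}
\end{proposition}

To deduce (i) from (ii), we use the logarithmic barrier of J. Serrin \cite{Serrin}, cf.\ \cite[Chapter 14]{GT}, and the comparison argument of P. Concus and R. Finn, cf.\ \cite[Chapter 5]{Finn}.

\begin{proof}
Let $\chi_\eps=\min\{1,(d/\eps-1)^+\}$ and $S_\eps=Q\cap\{\eps<d<2\eps\}$. Suppose that $v\in C^2(Q)$, and that $\psi$ is locally Lipschitz in $Q$ and vanishes outside a compact subset of $Q\cup\gamma$. The divergence theorem for $\chi_\eps\psi\,Tv$ gives
\begin{equation}\label{eqn:parts}
\int_Q\chi_\eps\big(\la Tv,D\psi\ra+\psi\dv Tv\big)=\frac1\eps\int_{S_\eps}\psi\,\la Tv,N\ra .
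\end{equation}
In particular, every $\phi\in C^\infty_c(Q\cup\gamma)$ satisfies
\begin{equation}\label{eqn:defect}
\int_\gamma\phi-\int_Q\big(\la Tu,D\phi\ra+h\phi\big)=\lim_{\eps\searrow0}\frac1\eps\int_{S_\eps}\phi\,\big(1-\la Tu,N\ra\big).
\end{equation}

Assume (i). It suffices to prove (ii) for $\phi\ge0$, and in this case \eqref{eqn:defect} is non-negative. For the opposite inequality, let $\theta_t=\min\{1,(u-t)^+\}$. By (i), $\phi(1-\theta_t)$ has compact support in $Q$, so we may test the equation with it. Moreover, $\theta_t\to0$ pointwise and boundedly as $t\to\infty$. Using \eqref{eqn:elementary}, we get
\[
\int_Q\big(\la Tu,D\phi\ra+h\phi\big)=\int_Q\big(\la Tu,D(\phi\theta_t)\ra+h\phi\theta_t\big)\ge\int_Q\phi\,|D\theta_t|-o(1).
\]
On the other hand,
\[
\int_\gamma\phi=\int_Q\dv(\phi\theta_tN)\le\int_Q\phi\,|D\theta_t|+o(1).
\]
This proves (ii).

Now assume (ii). By \eqref{eqn:defect}, for every compact set $K\subset Q\cup\gamma$,
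\begin{equation}\label{eqn:maximal}
\lim_{\eps\searrow0}\frac1\eps\int_{S_\eps\cap K}\big(1-\la Tu,N\ra\big)=0 .
\end{equation}

We first show that every compact interval $I\subset(-a,a)$ of positive length contains some $s$ such that $u$ is bounded below on the segment $\{s\}\times(0,a/2]$. Choose $0\le\phi\in C^\infty_c(Q\cup\gamma)$ with $\phi=1$ on $I\times[0,a/2]$. This time, let $\theta_t=\min\{1,(t-u)^+\}$. We have
\[
|D\theta_t|\le1_{\{u<t\}}-\la Tu,D\theta_t\ra
\qquad\text{and}\qquad
-\theta_t\la Tu,N\ra\le1-\la Tu,N\ra .
\]
Thus \eqref{eqn:parts} with $v=u$ and $\psi=\phi\theta_t$ gives
\[
\int_Q\chi_\eps\phi\,|D\theta_t|\le C\area(\{u<t\})+\frac1\eps\int_{S_\eps}\phi\,\big(1-\la Tu,N\ra\big),
\]
where $C$ depends only on $\phi$ and $h$. We let $\eps\searrow0$ and use \eqref{eqn:maximal}. It follows that $\int_Q\phi\,|D\theta_t|\to0$ as $t\to-\infty$. Suppose that $u$ is unbounded below on every one of the segments. For $t<\min_{I\times\{a/2\}}u$, the function $\theta_t$ then takes both values $0$ and $1$ on each segment. By Fubini's theorem, $\int_Q\phi\,|D\theta_t|$ stays bounded away from zero. This is a contradiction.

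Fix $(s_0,0)\in\gamma$ and $L\in\R$. By what we have just shown, there are $s_1<s_0<s_2$ and $c\in\R$ such that $u\ge c$ on $\{s_1,s_2\}\times(0,a/2]$. Choose a smooth function $f=f(s)$ on $\R$ with $f(s_1)=f(s_2)=c$ and $f(s_0)=L$. Given $\mu\in(0,1)$ and $0<\lambda\le b\le a/2$, consider
\[
w=f(s)-\mu\log(1+d/\lambda)\qquad\text{and}\qquad R=(s_1,s_2)\times(0,b).
\]
Let $p=\mu/(d+\lambda)$ and $W=W(Dw)$. Then $Dw=Df+pN$, $Dp=\mu^{-1}p^2N$, and $W^2=1+|Df|^2+p^2$. Hence
\[
\dv Tw=\frac pW\dv N+\frac{p^2(1+|Df|^2)}{\mu W^3}+\frac{\Delta f}{W}-\frac{\la Dw,D|Df|^2\ra}{2W^3}.
\]
Wherever $p^2\ge\sup_Q(1+|Df|^2)$, we have $p\le W\le2p$ and $1-p/W\le C/p$. Also, $d\le1/p$. At such points,
\[
\dv Tw\ge h+\frac1p\Big(\frac1{8\mu}-C\Big),
\]
with $C$ independent of $\mu$, $b$, and $\lambda$. We fix $\mu$ so that the bracket is positive. Since $p\ge\mu/(2b)$ in $R$, we can then fix $b$ so small that $\dv Tw\ge h$ in $R$ for every $\lambda\le b$. Finally, we fix $\lambda$ so small that $w\le u$ on $[s_1,s_2]\times\{b\}$. On the two lateral sides of $R$ we have $w\le c\le u$.

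Let $\psi=\min\{1,(w-u)^+\}$ in $R$ and $\psi=0$ in $Q\setminus R$. This function is locally Lipschitz in $Q$. We subtract \eqref{eqn:parts} with $v=u$ from \eqref{eqn:parts} with $v=w$ to obtain
\[
\int_R\chi_\eps\la Tw-Tu,D\psi\ra\le\frac1\eps\int_{S_\eps}\psi\,\la Tw-Tu,N\ra\le\frac1\eps\int_{S_\eps\cap R}\big(1-\la Tu,N\ra\big).
\]
The right side tends to zero by \eqref{eqn:maximal}. Almost everywhere, $\la Tw-Tu,D\psi\ra$ is non-negative, and it is positive where $D\psi\ne0$. Thus $\psi$ is constant, and hence zero. We conclude that $u\ge w$ in $R$, so that $\liminf_{x\to(s_0,0)}u(x)\ge L$. As $L$ is arbitrary, (i) follows.
\end{proof}

\end{document}
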